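\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathtools,bm,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Enhanced dissipation in shear flows\\ with arbitrary time dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the enhanced dissipation rate of spatially smooth shear flows with arbitrary time dependence. The main theorem says that, for every initial datum, the energy lost to diffusion is equivalent to an explicit quadratic functional of the \emph{inviscid} dynamics. Nothing is assumed about the critical points, their motion, or regularity in time. The equivalence holds up to every timescale $\nu^{-q}$ with $q<1$, where $\nu$ is the diffusivity. It is valid in all dimensions, and for all flows that move points along the orbits of a torus action, such as circular vortices and swirling pipe flows. For shear flows it gives a necessary and sufficient condition for decay at a prescribed rate, in terms of the temporal variance of the accumulated shear.

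We draw two consequences on the two-dimensional torus. First, a rate $\lambda(\nu)$ is attained, uniformly in the starting time, by some smooth $\nu$-independent shear flow if and only if
\[
\int_0^1\frac{\lambda(\nu)^3}{\nu^2}\,d\nu<\infty .
\]
Thus no fixed motion of the critical points gives the monotone rate $\nu^{1/3}$, while $\nu^{1/3}|\log\nu|^{-\alpha}$ is attainable exactly when $\alpha>1/3$. Second, inviscid mixing at rate $t^{-p}$ by a smooth shear flow implies enhanced dissipation at the rate $\nu^{1/(1+2p)}$ predicted by scaling. The proofs rest on a local space-time Poincar\'e inequality whose constant depends neither on the size nor on the time variation of the shear.
\end{abstract}

\section{Introduction}

Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $d$, possibly with boundary. We consider a passive scalar $\Theta$ with diffusivity $\nu>0$, released at a time $s\ge0$ and stirred by a velocity field $\bm u$:
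\begin{equation}\label{adv}
\partial_t\Theta+\bm u\cdot\nabla\Theta=\nu\Delta\Theta,\qquad \nabla\cdot\bm u=0,\qquad \Theta(\cdot,s)=\Theta_0 .
\end{equation}
At the boundary $\bm u$ is tangential and $\Theta$ satisfies the Neumann condition. Our main concern is the class of time-dependent shear flows
\begin{equation}\label{shear}
M=\T\times Y,\qquad \bm u(x,y,t)=(v(y,t),0),
\end{equation}
where $\T=\R/2\pi\Z$ and the cross-section $Y$ is a circle, an interval, or any other compact connected manifold. Such a flow enhances dissipation if the solutions with zero mean in $x$ decay at a rate much larger than $\nu$.

For general flows, Constantin, Kiselev, Ryzhik \& Zlato\v s \cite{CKRZ} found an inviscid criterion that decides whether a steady flow enhances dissipation, and it was extended to time-periodic flows in \cite{KSZ}. This criterion gives no rate. Coti Zelati, Delgadino \& Elgindi \cite{CDE} and Feng \& Iyer \cite{FI} derived rates from inviscid mixing estimates, but these rates are not sharp even for steady shear flows. The sharp rate of a steady planar shear flow is $\nu^{m/(m+2)}$, where $m$ is the largest order to which $v-v(y_0)$ vanishes at a point $y_0$. It has been obtained by hypocoercivity \cite{BCZ,CG}, by resolvent estimates \cite{Wei} and by hypoellipticity \cite{ABN}, and its optimality is proved in \cite{CD}.

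When $v$ depends on time, the known results treat particular families. Coble \& He \cite{CH} recovered the steady rate when the critical points move at speed $O(\nu^{3/4})$. Benthaus \& Nobili \cite{BN} studied a fixed profile with a modulated amplitude. He \cite{He}, following an idea of Elgindi, constructed for each $\nu$ a smooth shear flow on the torus that has the rate $\nu^{1/3}$ of a monotone profile; see \cite{FFHMQ} for a recent extension. The starting point of the present work is the paper of Benthaus, Coclite \& Nobili \cite{BCN}. Motivated by Vanneste \& Byatt-Smith \cite{VB}, they considered $v=\alpha\sin(y-ct)$ with $c\sim\nu^\ell$, $1/3<\ell<3/4$, and proved decay at rate $\nu^{(1+2\ell)/5}$, with a prefactor depending on $\nu$. Their hypocoercive functional is built on the trigonometric identities of this one flow.

These examples show that time dependence can both accelerate and suppress dissipation, and they raise three questions. Which property of the inviscid dynamics fixes the rate of a general time-dependent shear flow? How much can a single flow, not tuned to $\nu$, gain by moving its critical points? And what is the sharp relation between mixing and dissipation in this class? We answer all three. Theorems~\ref{thm:main} and~\ref{thm:rate} address the first question, and Theorems~\ref{thm:class} and~\ref{thm:mix} the other two.

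\paragraph{Dissipation of an arbitrary datum.}
Let $I=[s,s+T]$, and let $S(I)$ be the operator $\Theta_0\mapsto\Theta(\cdot,s+T)$. The energy dissipated during $I$ is
\[
D_I(\Theta_0):=\|\Theta_0\|_2^2-\|S(I)\Theta_0\|_2^2=2\nu\int_I\|\nabla\Theta\|_2^2\,dt .
\]
We compare it with a quantity that involves only the transport equation:
\begin{equation}\label{K}
K_I(\Theta_0):=\inf\Bigl\{\|\Theta_0-G(s)\|_2^2+\nu\int_I\|\nabla G\|_2^2\,dt\ :\ \partial_tG+\bm u\cdot\nabla G=0\Bigr\}.
\end{equation}
Let $H_I$ be the self-adjoint operator associated with the quadratic form $G(s)\mapsto\nu\int_I\|\nabla G\|_2^2\,dt$ on $H^1(M)$. Minimising in an eigenbasis gives
\begin{equation}\label{KH}
K_I(\Theta_0)=\inner{H_I(1+H_I)^{-1}\Theta_0}{\Theta_0}.
\end{equation}

The comparison holds for a class that is wider than \eqref{shear}. Let the torus $\T^n$ act smoothly on $M$ by isometries, with generating vector fields $X_1,\dots,X_n$, and let
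\begin{equation}\label{integrable}
\bm u(z,t)=\sum_{j=1}^n v_j(z,t)X_j(z),\qquad v(\cdot,t):M\to\R^n\ \text{constant on each orbit}.
\end{equation}
Besides shear flows, this includes circular vortices, zonal flows on the sphere, swirling flows in a periodic pipe and planar helical flows. Throughout the paper we put
\begin{equation}\label{Gamma}
\psi(z,t):=\int_0^tv(z,t')\,dt',\qquad
\Gamma_m(I):=(\nu T)^{m/2}\sup_{t,t'\in I}\|\psi(t)-\psi(t')\|_{C^{m+1}} .
\end{equation}

\begin{thm}\label{thm:main}
Let $\bm u$ be of the form \eqref{integrable}, with $v\in L^1_{\rm loc}([0,\infty);C^{m+1})$ for an integer $m\ge1$. For every $\nu>0$, every interval $I$ and every $\Theta_0\in L^2(M)$,
\begin{equation}\label{main}
\frac{K_I(\Theta_0)}{C\,(1+\Gamma_m(I)^2)}\ \le\ D_I(\Theta_0)\ \le\ 2K_I(\Theta_0),
\end{equation}
where $C$ depends only on $M$, the action and $m$.

If $\bm u$ is a shear flow on $\T^2$ and each $v(\cdot,t)$ is a trigonometric polynomial of degree at most $N$, then \eqref{main} holds with $\Gamma_m(I)$ replaced by $0$ and with $C$ depending only on $N$.
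\end{thm}

If $v\in L^\infty_tC^{m+1}$, then $\Gamma_m(I)\lesssim\nu^{m/2}T^{(m+2)/2}$, so that
\begin{equation}\label{range}
D_I\sim K_I\qquad\text{whenever}\qquad T\lesssim\nu^{-m/(m+2)} .
\end{equation}
For a flow that is bounded in every $C^m$, this covers all the timescales $\nu^{-q}$ with $q<1$. In the range \eqref{range}, the min-max principle determines every singular value $s_j$ of $S(I)$ from the corresponding eigenvalue $h_j$ of $H_I$, through $1-s_j^2\sim\min\{1,h_j\}$. In Appendix~\ref{app:examples} we show that the range in \eqref{range} is optimal, and that the equivalence fails for general incompressible flows.

Up to sign and the factor $\nu T$, the operator $H_I$ is the dynamic Laplacian of Froyland \cite{Fro}. Averaged Laplacians of this kind go back at least to Krol \cite{Krol}. Karrasch \& Schilling \cite{KS} proved that $H_I$ gives the first-order expansion of the leading nontrivial singular value as $\nu\to0$ with $T$ fixed. In that limit almost no energy is lost. The content of Theorem~\ref{thm:main} is that $H_I$ still governs the dissipation on the long timescales on which the decay takes place. The theorem is also analogous to the equivalence, due to Haraux \cite{Har}, between decay of a damped system and observability of the undamped one. That equivalence is for bounded damping operators and does not apply here.

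\paragraph{The enhanced dissipation rate.}
We now specialise to \eqref{shear}. Let $S_k(I)$ be the restriction of $S(I)$ to functions $e^{ikx}\theta(y)$, with $k\in\Z\setminus\{0\}$. The dissipation times are
\[
\tau_k(\nu):=\inf\bigl\{T:\ \|S_k(I)\|\le\tfrac12\ \text{for all $I$ of length }T\bigr\},\qquad \tau(\nu):=\sup_{k\ne0}\tau_k(\nu).
\]
Iteration gives $\|S_k(I)\|\le 2^{1-|I|/\tau_k}$. Conversely, a bound $\|S_k(I)\|\le C_0e^{-\lambda|I|}$ for all $I$ forces $\lambda\le\log(2C_0)/\tau_k$. So $1/\tau_k$ is, up to a constant, the best decay rate with a prefactor independent of $\nu$ and of the starting time. All rates in this paper are meant in this sense. We do not study the limiting rate as $t\to\infty$ at fixed $\nu$, which can be larger \cite{VB}.

The relevant inviscid quantity is the variance in time of the accumulated shear,
\begin{equation}\label{V}
V_I(y):=\fint_I\Bigl|\nabla\psi(y,t)-\fint_I\nabla\psi(y,t')\,dt'\Bigr|^2dt .
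\end{equation}
Let $e_k(I)$ be the lowest Neumann eigenvalue of the Schr\"odinger operator
\begin{equation}\label{schr}
\nu T\bigl(-\Delta_Y+k^2(1+V_I)\bigr).
\end{equation}
Let $T_k^*(\nu)$ be the smallest $T>0$ such that
\begin{equation}\label{criterion}
\nu k^2T\Bigl(1+\max_{\dist(y,y_0)\le\sqrt{\nu T}}V_I(y)\Bigr)\ge1\qquad\text{for all $y_0\in Y$ and all $I$ of length $T$.}
\end{equation}

\begin{thm}\label{thm:rate}
Let $\bm u$ be a shear flow with $v\in L^1_{\rm loc}([0,\infty);C^{m+1}(Y))$, $m\ge1$. There is $C=C(Y,m)$ such that, for all $\nu>0$, $k\neq0$ and $I$,
\begin{equation}\label{norm}
\frac{\min\{1,e_k(I)\}}{C(1+\Gamma_m(I)^2)}\le1-\|S_k(I)\|^2\le2\min\{1,e_k(I)\}.
\end{equation}
Moreover, if $\Gamma_*$ is the supremum of $\Gamma_m(I)$ over the intervals of length $T_k^*$, then
\begin{equation}\label{time}
C^{-1}\,T_k^*\ \le\ \tau_k\ \le\ C(1+\Gamma_*^2)^2\,T_k^* .
\end{equation}
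The bounds \eqref{time} for $k=1$ also hold with $\tau$ in place of $\tau_1$. For trigonometric polynomials of degree at most $N$ on $Y=\T$, one may replace $\Gamma_m(I)$ and $\Gamma_*$ by $0$, with $C=C(N)$.
\end{thm}

In particular, if $v$ is bounded in every $C^m$ and $q<1$, then $\tau\sim T_1^*$ as soon as either of the two is $O(\nu^{-q})$. Condition \eqref{criterion} is therefore necessary and sufficient for enhanced dissipation on a given algebraic timescale. For a steady flow $V_I=T^2|\nabla v|^2/12$, and \eqref{criterion} gives the rate $\nu^{m/(m+2)}$ in every dimension, including when critical points lie on the boundary.

For sinusoidal profiles the answer has a closed form, whatever the amplitude and the law of motion.

\begin{cor}\label{cor:sine}
On $\T^2$ let $v=\xi(t)\sin(y-\gamma(t))$, with $\xi\in L^1_{\rm loc}$ and $\gamma$ measurable. Let $\sigma_+^2\ge\sigma_-^2$ be the eigenvalues of the covariance matrix of the plane curve $Z(t)=\int_0^t\xi e^{i\gamma}\,dt'$, with $t$ uniformly distributed on $I$. Then, with absolute constants,
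\begin{equation}\label{sine}
1-\|S_k(I)\|^2\sim\min\bigl\{1,\ \nu T\,(k^2+|k|\sigma_++k^2\sigma_-^2)\bigr\}
\end{equation}
for all $\nu>0$, $k\ne0$ and $I$.
\end{cor}

The extent $\sigma_+$ of the curve accounts for dissipation at a resting critical point. Its width $\sigma_-$ measures the gain from the motion of the critical points. As an illustration, for $v=\alpha\sin(y-ct)$ with $\alpha,c>0$ the curve is a circle, and we obtain
\begin{equation}\label{translating}
\frac1{\tau_k}\sim\nu k^2+\min\Bigl\{(\nu\alpha|k|)^{1/2},\frac{\nu\alpha|k|}{c}\Bigr\}+\min\Bigl\{(\nu\alpha^2k^2c^2)^{1/5},\frac{\nu\alpha^2k^2}{c^2}\Bigr\}.
\end{equation}
This contains the exponent of \cite{BCN}, without the $\nu$-dependent prefactor, and accounts for both of its endpoints.

\paragraph{Attainable rates.}
The flows of \cite{He,BCN,FFHMQ} that reach or approach the rate $\nu^{1/3}$ are adapted to the value of $\nu$. The next theorem identifies exactly what a single flow can achieve.

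\begin{thm}\label{thm:class}
Let $\lambda:(0,1]\to(0,1]$ be nondecreasing. The following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] There are a shear flow on $\T^2$ with $v\in L^\infty([0,\infty);C^2(\T))$ and constants $C,\delta>0$, all independent of $\nu$, such that every solution with zero mean in $x$ satisfies
\[
\|\Theta(t)\|_2\le Ce^{-\delta\lambda(\nu)(t-s)}\|\Theta(s)\|_2\qquad\text{for all } t\ge s\ge0,\ 0<\nu\le1 .
\]
\item[\rm(b)] The same holds with $v=\sin(y-\gamma(t))$, for a real-analytic $\gamma$ whose derivatives of every positive order are bounded.
\item[\rm(c)] $\displaystyle\int_0^1\lambda(\nu)^3\,\nu^{-2}\,d\nu<\infty$.
\end{enumerate}
\end{thm}

For example, $\lambda=\nu^{1/3}(\log(e/\nu))^{-\alpha}$ with $\alpha\ge0$ is attainable if and only if $\alpha>1/3$. Hence the dependence on $\nu$ in He's construction cannot be removed, but one fixed translating sine wave comes within a logarithm of the monotone rate. The obstruction is geometric. By \eqref{sine}, the rate $\nu^{1/3}$ would require a Lipschitz curve $Z$ that is far from straight at all large scales and all locations. The deviations of a Lipschitz curve from straightness are, however, square summable over scales. This is the principle behind the theorems of Dorronsoro \cite{Dor} and Jones \cite{Jones}, and our extremal flows correspond to the flat snowflake curves of that theory.

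\paragraph{From mixing to dissipation.}
A scaling argument predicts that mixing at rate $t^{-p}$ produces dissipation at rate $\nu^{1/(1+2p)}$; see the discussion in \cite{CCW}. The general theorem of \cite{CDE} gives only $\nu^{2/(2+p)}$. We prove the predicted rate for smooth shear flows with arbitrary time dependence.

\begin{thm}\label{thm:mix}
Let $0<p<1$, and let $\bm u$ be a shear flow on $\T^2$ with $v\in L^\infty([0,\infty);C^{m+1}(\T))$ for an integer $m\ge1/p$. Suppose that the solutions $G$ of the transport equation with zero mean in $x$ satisfy
\begin{equation}\label{mixing}
\|G(t)\|_{H^{-1}}\le C_0(t-s)^{-p}\|G(s)\|_{H^1}\qquad\text{for all }t>s\ge0 .
\end{equation}
Then $\tau(\nu)\le C\nu^{-1/(1+2p)}$ for $0<\nu\le1$, with $C$ independent of $\nu$.
\end{thm}

The exponent is optimal for $p=1/m$, $m\ge2$, as the steady flows with a critical point of order $m$ show \cite{BCZ,CD}.

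\medskip
The main step in the proofs is the lower bound in Theorem~\ref{thm:main}. We deduce it from a space-time Poincar\'e inequality on parabolic cylinders of duration $T$ and width $\sqrt{\nu T}$. Space-time inequalities were used as a substitute for hypocoercivity in \cite{AAMN,ABN}, for autonomous equations with a bracket condition. Here there is no such condition, and the constant has to be uniform over all time dependences and amplitudes. When the accumulated shear on a cylinder is small, we prove the inequality by testing the equation against finitely many functions. When it is large, we stop at the first time at which it reaches a fixed small size. The smallness of the solution obtained at that time then spreads to the whole cylinder, by estimates on the modulus of the solution that do not involve the flow. The passage from \eqref{schr} to \eqref{criterion} follows the Fefferman--Phong treatment of polynomial potentials \cite{Fef}.

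Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:rate} proves Theorem~\ref{thm:rate} and Corollary~\ref{cor:sine}. Theorems~\ref{thm:class} and~\ref{thm:mix} are proved in Sections~\ref{sec:class} and~\ref{sec:mix}. The Appendix contains three elementary lemmas and two counterexamples.

\medskip
Constants $C$ may change from line to line and depend only on the quantities allowed in the statement being proved. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ when this holds in both directions. The symbol $\fint$ denotes an average. Scalars may be complex valued, and $\|\cdot\|_2$ and $\inner{\cdot}{\cdot}$ refer to the spatial $L^2$ space in use. Cubes are closed and have sides parallel to the axes.

\section{Viscous dissipation and inviscid transport}\label{sec:main}

For a real vector field $a=a(z,t)$ we write $\nabla_a:=\nabla-ia$. Let $\mathcal V$ be a finite-dimensional linear space of gradients of real $C^2$ functions on a cube $Q\subset\R^d$. We call $\mathcal V$ a \emph{Bernstein space with constant $\Lambda\ge1$} if
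\begin{equation}\label{bern}
\|b\|_{L^\infty(Q')}+\ell'\|\nabla b\|_{L^\infty(Q')}\le\Lambda\Bigl(\fint_{Q'}|b|^2\Bigr)^{1/2}
\end{equation}
for every $b\in\mathcal V$ and every cube $Q'\subset Q$, where $\ell'$ is the side of $Q'$. This property is preserved by rescaling and by restriction to subcubes. By the equivalence of norms in finite dimension, the gradients of polynomials of degree at most $m$ form a Bernstein space on any cube, with $\Lambda=\Lambda(m,d)$.

Theorem~\ref{thm:main} follows from the next proposition, in which no boundary condition is imposed.

\begin{prop}\label{prop:local}
Let $I$ be an interval of length $T$, let $Q$ be a cube of side $\sqrt{\nu T}$, and let $a\in C(I;\mathcal V)$, where $\mathcal V$ is a Bernstein space on $Q$ with constant $\Lambda$. Suppose that $f\in C(I;L^2(Q))\cap L^2(I;H^1(Q))$ and $F,h\in L^2(Q\times I)$ satisfy
\begin{equation}\label{localeq}
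\partial_tf=\nabla_a\cdot F+h
\end{equation}
in the sense of distributions in the interior of $Q\times I$. Then there is a time-independent $g\in C^1(Q)$ such that
\begin{equation}\label{local}
\int_I\!\int_Q\Bigl(\frac{|f-g|^2}{T}+\nu|\nabla_ag|^2\Bigr)\le C\int_I\!\int_Q\Bigl(\nu|\nabla_af|^2+\frac{|F|^2}{\nu}+T|h|^2\Bigr),
\end{equation}
where $C$ depends only on $\Lambda$ and $d$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Step 1: Reduction to one wavenumber.}
For $k\in\Z^n$, let $L^2_k$ be the space of $f\in L^2(M)$ with $f(\vartheta\cdot z)=e^{ik\cdot\vartheta}f(z)$ for all $\vartheta\in\T^n$. Since the action is isometric, the decomposition $L^2=\bigoplus_kL^2_k$ is orthogonal for both the $L^2$ product and the Dirichlet form. On $L^2_k$ the operator $\bm u\cdot\nabla$ is multiplication by the invariant function $ik\cdot v$. Hence $D_I$ and $K_I$ are the sums of their values on the components, and we may assume that $\Theta_0\in L^2_k$. From $X_j\Theta=ik_j\Theta$ we get the pointwise bound
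\begin{equation}\label{kbound}
|k|\,|\Theta|\le C|\nabla\Theta| .
\end{equation}
Set
\[
\phi:=k\cdot(\psi(t)-\psi(s)),\qquad A:=\nabla\phi,\qquad f:=e^{i\phi}\Theta .
\]
Then $\nabla_Af=e^{i\phi}\nabla\Theta$, and \eqref{adv} becomes
\begin{equation}\label{lagr}
\partial_tf=\nu\,\nabla_A\cdot\nabla_Af
\end{equation}
with its natural boundary condition. The field $A$ is continuous, so this equation has a unique solution in $C(I;L^2)\cap L^2(I;H^1)$. The inviscid solutions in $L^2_k$ are the functions $G=e^{-i\phi}g$, with $g\in L^2_k$ independent of time. We abbreviate $D=D_I(\Theta_0)$ and $\Gamma=\Gamma_m(I)$.

\paragraph{Step 2: The relative energy.}
If $g\in H^1\cap L^2_k$, testing \eqref{lagr} with $f-g$ gives
\begin{equation}\label{relative}
\frac{d}{dt}\|\Theta-G\|_2^2=-2\nu\|\nabla\Theta\|_2^2+2\nu\re\inner{\nabla\Theta}{\nabla G}.
\end{equation}
The right-hand side is at most $\nu\|\nabla G\|_2^2-\nu\|\nabla\Theta\|_2^2$. Integrating over $I$ and taking the infimum over $G$ proves $D\le2K_I(\Theta_0)$.

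For the lower bound it suffices to find $g\in H^1(M)$ with
\begin{equation}\label{goal}
\int_I\Bigl(\frac1T\|f-g\|_2^2+\nu\|\nabla_Ag\|_2^2\Bigr)dt\le C(1+\Gamma^2)D .
\end{equation}
Indeed, the projection onto $L^2_k$ commutes with multiplication by $e^{-i\phi}$ and does not increase the $L^2$ norm or the Dirichlet form. So we may assume that $g\in L^2_k$, and then $G=e^{-i\phi}g$ is an inviscid solution with $|\nabla G|=|\nabla_Ag|$. By \eqref{relative},
\[
\|\Theta_0-G(s)\|_2^2\le\fint_I\|f-g\|_2^2\,dt+\frac32D+\nu\int_I\|\nabla G\|_2^2\,dt,
\]
and \eqref{goal} yields $K_I(\Theta_0)\le C(1+\Gamma^2)D$.

Let $r:=\sqrt{\nu T}$, and let $r_0\le1$ be the constant of Lemma~\ref{lem:cells}. If $r|k|\ge r_0$, then \eqref{goal} holds with $g=0$, by \eqref{kbound}. If $k=0$ and $r\ge r_0$, it holds with $g$ equal to the conserved mean of $\Theta$, by the Poincar\'e inequality on $M$. It remains to treat the case
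\begin{equation}\label{small}
r\le r_0,\qquad \nu T|k|^2\le1 .
\end{equation}

\paragraph{Step 3: Approximation on each cell.}
Take the cells $Q_j$ of side $r$ and the partition of unity $\chi_j$ given by Lemma~\ref{lem:cells}. In this step we work on one cell and use the Euclidean notation of its chart. The chart preserves volume, so \eqref{lagr} reads $\partial_tf=\nabla_A\cdot F$, where $F$ is the inverse metric applied to $\nu\nabla_Af$. In particular $|F|\le C\nu|\nabla\Theta|$.

Let $a(\cdot,t)$ be the gradient of the Taylor polynomial of degree $m$ of $\phi(\cdot,t)$ at the centre of the cell, and let $b:=A-a$. By \eqref{Gamma}, $|b|\le C|k|\Gamma$. Equation \eqref{localeq} holds with $h=-ib\cdot F$, and $\nabla_af=\nabla_Af+ibf$. From \eqref{kbound} and \eqref{small} we obtain
\[
\nu|\nabla_af|^2+\frac{|F|^2}{\nu}+T|h|^2\le C(1+\Gamma^2)\,\nu|\nabla\Theta|^2 .
\]
Let $g_j$ be the function given by Proposition~\ref{prop:local}. We may assume that $\int_I\int_{Q_j}|f-g_j|^2\le\int_I\int_{Q_j}|f|^2$, since otherwise replacing $g_j$ by $0$ decreases the left-hand side of \eqref{local}. Then $\int_I\int_{Q_j}|g_j|^2\le4\int_I\int_{Q_j}|f|^2$, and \eqref{kbound} gives
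\[
\nu\int_I\!\int_{Q_j}|bg_j|^2\le C\Gamma^2\,\nu\int_I\!\int_{Q_j}|\nabla\Theta|^2 .
\]
Together with \eqref{local}, this shows that
\begin{equation}\label{cell}
\int_I\!\int_{Q_j}\Bigl(\frac{|f-g_j|^2}{T}+\nu|\nabla_Ag_j|^2\Bigr)\le C(1+\Gamma^2)\,\nu\int_I\!\int_{Q_j}|\nabla\Theta|^2 .
\end{equation}
For trigonometric polynomials on $\T^2$ we use flat charts. By Lemma~\ref{lem:trig} we may then take $a=A$ and $b=0$, which gives \eqref{cell} with $\Gamma=0$.

\paragraph{Step 4: Gluing.}
Set $g:=\sum_j\chi_jg_j$. Since $\sum_j\chi_j=1$,
\[
f-g=\sum_j\chi_j(f-g_j),\qquad \nabla_Ag=\sum_j\chi_j\nabla_Ag_j+\sum_j(g_j-f)\nabla\chi_j .
\]
The cells have bounded overlap and $\nu|\nabla\chi_j|^2\le C/T$. Summing \eqref{cell} over $j$ proves \eqref{goal}. \qed

\begin{remark}
Theorem~\ref{thm:main} remains true if $\Delta$ is replaced by $\nabla\cdot(\kappa\nabla)$, where $\kappa(z,t)$ is measurable, bounded and uniformly elliptic. Both constants then depend on the bounds for $\kappa$. To see this, decompose the flux $\nu\kappa\nabla\Theta$ under the action as well. Its components $F_k$ are orthogonal, and Steps 2--4 bound $K_I(\Theta_{0,k})$ by $C(1+\Gamma^2)\int_I(\nu\|\nabla\Theta_k\|_2^2+\nu^{-1}\|F_k\|_2^2)\,dt$, which can be summed over $k$. The upper bound follows from the analogue of \eqref{relative}. Consequently the theorem also covers flows that take the form \eqref{integrable} after a smooth, volume-preserving, uniformly bi-Lipschitz change of variables, which may depend on time.
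\end{remark}

\subsection{Proof of Proposition \ref{prop:local}}

A cylinder of side $\ell$ and duration $t_1$ is rescaled to the unit cylinder by replacing
\begin{equation}\label{scaling}
(a,F,h)\quad\text{with}\quad(\ell a,\ t_1\ell^{-1}F,\ t_1h).
\end{equation}
We may therefore assume that $Q=[0,1]^d$, $I=[0,1]$ and $\nu=1$. Put
\[
E:=\int_I\!\int_Q\bigl(|\nabla_af|^2+|F|^2+|h|^2\bigr),\qquad \bar a:=\int_Ia\,dt,\qquad\mu:=\int_I\!\int_Q|a-\bar a|^2 .
\]

\paragraph{Step 1: Propagation of smallness.}
We claim that, for every cube $Q_0\subset Q$ of side $\delta$ and every $t_0\in I$,
\begin{equation}\label{propagation}
\int_I\|f\|_2^2\,dt\le C_\delta\bigl(\|f(t_0)\|_{L^2(Q_0)}^2+E\bigr),
\end{equation}
with $C_\delta$ independent of $a$. Let $0\le\chi\le1$ be smooth, supported in the interior of $Q_0$, and equal to $1$ on the concentric cube $Q_1$ of side $\delta/2$. Testing \eqref{localeq} with $\chi^2f$ gives
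\[
\frac12\frac d{dt}\|\chi f\|_2^2=-\re\inner{F}{\chi^2\nabla_af+2\chi f\nabla\chi}+\re\inner{h}{\chi^2f}.
\]
Thus $X:=\sup_t\|\chi f(t)\|_2$ satisfies $X^2\le\|f(t_0)\|^2_{L^2(Q_0)}+E+C_\delta X\sqrt E$. It follows that $X^2$ is bounded by the right-hand side of \eqref{propagation}. We now apply the Poincar\'e inequality
\begin{equation}\label{poinc}
\|w\|_{L^2(Q)}\le C_\delta\bigl(\|\nabla w\|_{L^2(Q)}+\|w\|_{L^2(Q_1)}\bigr)
\end{equation}
to $w=|f(t)|$, and use the diamagnetic inequality $|\nabla|f||\le|\nabla_af|$. Squaring and integrating in time proves \eqref{propagation}.

\paragraph{Step 2: Small accumulated shear.}
We claim that there is $\mu_0=\mu_0(\Lambda,d)\in(0,1]$ such that, if $\mu\le\mu_0$, then \eqref{local} holds and moreover
\begin{equation}\label{mass}
\mu\int_I\|f\|_2^2\,dt\le CE .
\end{equation}
Since $\bar a\in\mathcal V$, we can write $\bar a=\nabla\varphi$. Multiplying $f$, $F$, $h$ and $g$ by $e^{-i\varphi}$ replaces $a$ by $a-\bar a$ and changes none of the quantities to be estimated. So we assume that $\bar a=0$. Write $\alpha(t):=\|a(t)\|_2$. Then $\int_I\alpha^2=\mu\le1$ and $\|a(t)\|_{C^1}\le\Lambda\alpha(t)$.

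For any $\zeta\in C^1$ supported in the interior of $Q$, equation \eqref{localeq} and the Cauchy--Schwarz inequality give
\begin{equation}\label{weak}
\Bigl|\int_Q\bigl(f(t)-f(t')\bigr)\zeta\Bigr|\le C\sqrt E\,\|\zeta\|_{C^1}\qquad\text{for all }t,t'\in I .
\end{equation}
By Chebyshev's inequality there is $t_0\in I$ with $\|\nabla_af(t_0)\|_2^2\le3E$ and $\alpha(t_0)^2\le3\mu$. Let $\omega:=\int_Qf(t_0)$. The Poincar\'e inequality gives
\[
\|f(t_0)-\omega\|_2\le C\|\nabla f(t_0)\|_2\le C\sqrt E+C\sqrt\mu\,\bigl(\|f(t_0)-\omega\|_2+|\omega|\bigr).
\]
For $\mu_0$ small it follows that
\begin{equation}\label{goodtime}
\|f(t_0)-\omega\|_2^2\le C\bigl(E+\mu|\omega|^2\bigr).
\end{equation}

The main point is to bound $\mu|\omega|^2$. Divide $Q$ into a bounded number of equal cubes of diameter at most $1/(2\Lambda)$. In the interior of each one, fix a smooth compactly supported $\zeta_l\ge0$ with integral one. Any $b\in\mathcal V$ satisfies $|b|\ge\|b\|_2$ at some point, and by \eqref{bern} it varies by at most $\|b\|_2/2$ on each of these cubes. Hence
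\begin{equation}\label{sampling}
\|b\|_2^2\le4\sum_l\Bigl|\int_Q\zeta_l\,b\Bigr|^2\qquad\text{for all }b\in\mathcal V .
\end{equation}
Fix $\zeta=\zeta_l$. For almost every $t$,
\[
\int_Q\zeta\,\nabla_af(t)=-\int_Qf(t)\nabla\zeta-i\int_Q\zeta\,a(t)f(t).
\]
On the right we replace $f(t)$ by $f(t_0)$. The error is controlled by \eqref{weak}, applied to the components of $\nabla\zeta$ and of $\zeta a(t)$, with $t$ frozen in the latter. With
\[
P:=\int_Qf(t_0)\nabla\zeta,\qquad R(t):=i\int_Q\zeta\,a(t)f(t_0),
\]
we obtain
\[
|P+R(t)|\le C\|\nabla_af(t)\|_2+C\sqrt E\,(1+\alpha(t)).
\]
The vector $P$ is constant, while $R$ has zero mean in time because $\bar a=0$. Therefore
\[
\int_I|R|^2\,dt\le\int_I|P+R|^2\,dt\le CE .
\]
Next, $|\omega|\,\bigl|\int_Q\zeta a(t)\bigr|\le|R(t)|+C\alpha(t)\|f(t_0)-\omega\|_2$. We square this, integrate in time, sum over $l$, and use \eqref{sampling} and \eqref{goodtime}. The result is
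\[
\mu|\omega|^2\le CE+C\mu\bigl(E+\mu|\omega|^2\bigr).
\]
After decreasing $\mu_0$, we conclude that $\mu|\omega|^2\le CE$.

The function $f-\omega$ solves \eqref{localeq} with the same $F$ and $h$. It satisfies $\int_I\|\nabla_a(f-\omega)\|_2^2\le2E+2\mu|\omega|^2\le CE$, and $\|f(t_0)-\omega\|_2^2\le CE$ by \eqref{goodtime}. Step~1, applied to $f-\omega$, gives $\int_I\|f-\omega\|_2^2\le CE$. Since $\int_I\|\nabla_a\omega\|_2^2=\mu|\omega|^2$, this proves \eqref{local} with $g=\omega$. The triangle inequality then gives \eqref{mass}.

\paragraph{Step 3: Large accumulated shear.}
Let $\mu_1:=\mu_0/\Lambda^2$. It remains to consider $\mu>\mu_1$, and in this case we prove \eqref{local} with $g=0$. For $t_1\in(0,1]$ put
\[
J:=[0,t_1],\qquad W(z):=\int_J\Bigl|a(z,t)-\fint_Ja(z,t')\,dt'\Bigr|^2dt .
\]
The integral $\int_QW$ is continuous in $t_1$, tends to $0$ as $t_1\to0$, and equals $\mu$ at $t_1=1$. We fix $t_1$ so that $\int_QW=\mu_1$. By \eqref{bern}, for every cube $Q'\subset Q$,
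\begin{equation}\label{W}
\max_{Q'}W\le\Lambda^2\fint_{Q'}W,\qquad \max_QW\le\mu_0,\qquad\max_Q|\nabla W|\le2\mu_0 .
\end{equation}

The time $t_1$ may be arbitrarily small, so we pass to the corresponding diffusive length. Divide $Q$ into cubes $Q'$ of side $\ell=1/\lceil t_1^{-1/2}\rceil$, so that $t_1/4\le\ell^2\le t_1$. When $Q'\times J$ is rescaled by \eqref{scaling}, the parameter $\mu$ of the rescaled problem is $\ell^2t_1^{-1}\fint_{Q'}W\le\mu_0$. Thus \eqref{mass} applies, and in the original variables it gives
\[
\Bigl(\fint_{Q'}W\Bigr)\fint_J\int_{Q'}|f|^2\le C\int_J\!\int_{Q'}\bigl(|\nabla_af|^2+|F|^2+|h|^2\bigr).
\]
Using the first inequality in \eqref{W} and summing over $Q'$, we find
\[
\fint_J\int_QW|f|^2\le CE .
\]
Since $\max_QW\ge\mu_1$, the gradient bound in \eqref{W} provides a cube $Q_0\subset Q$, with side depending only on $\Lambda$ and $d$, on which $W\ge\mu_1/2$. Hence $\|f(t_0)\|^2_{L^2(Q_0)}\le CE$ for some $t_0\in J$. Step~1 now gives $\int_I\|f\|_2^2\,dt\le CE$, which is \eqref{local} with $g=0$. \qed

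\section{The dissipation time of a shear flow}\label{sec:rate}

We first check that $T_k^*$ is well defined. The quantity $TV_I(y)=\min_b\int_I|\nabla\psi(y,t)-b|^2dt$ does not decrease when $I$ is enlarged. For fixed $s$ and $y_0$, the left-hand side of \eqref{criterion} is therefore nondecreasing in $T$. It is also right-continuous, tends to $0$ as $T\to0$, and is at least $\nu k^2T$. So \eqref{criterion} holds precisely for $T\ge T_k^*$, and $0<T_k^*\le1/(\nu k^2)$. It is also clear that $T_k^*\le T_1^*$.

\subsection{Proof of Theorem \ref{thm:rate}}

\paragraph{Step 1: The Schr\"odinger operator.}
Let $\bar\psi:=\fint_I\psi\,dt$. The inviscid solutions with wavenumber $k$ are
\[
G=(2\pi)^{-1/2}e^{ikx}e^{-ik(\psi(y,t)-\bar\psi(y))}g(y).
\]
Since $\nabla(\psi-\bar\psi)$ has zero mean in time, the cross term in $|\nabla_yG|^2$ disappears upon integration over $I$. Therefore
\[
\nu\int_I\|\nabla G\|_2^2\,dt=\nu T\int_Y\bigl(|\nabla g|^2+k^2(1+V_I)|g|^2\bigr).
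\]
So the restriction of $H_I$ to wavenumber $k$ is unitarily equivalent to \eqref{schr}. By \eqref{KH}, the infimum of $K_I$ over normalised data with this wavenumber is $e_k/(1+e_k)$. The corresponding infimum of $D_I$ is $1-\|S_k(I)\|^2$. Hence \eqref{norm} follows from Theorem~\ref{thm:main}.

\paragraph{Step 2: Lower bound for $\tau_k$.}
Let $T<T_k^*$ and $r=\sqrt{\nu T}$. There are a point $y_0$ and an interval $I$ of length $T$ such that $r^2k^2(1+V_I)<1$ on the ball $B(y_0,r)$. Take $g=(1-\dist(\cdot,y_0)/r)_+$. Its Rayleigh quotient for \eqref{schr} is at most
\[
1+4\,\frac{|B(y_0,r)|}{|B(y_0,r/2)|}\le C_0(Y).
\]
Thus there is an inviscid solution with $\|G(t)\|_2=1$ and $\nu\int_I\|\nabla G\|_2^2\le C_0$. Divide $I$ into $\lceil4C_0\rceil$ equal intervals. On one of them, say $I'$, we have $\nu\int_{I'}\|\nabla G\|_2^2\le1/4$, and so $e_k(I')\le1/4$. By \eqref{norm}, $\|S_k(I')\|^2\ge1/2$. It follows that $\tau_k\ge T/\lceil4C_0\rceil$, and we let $T\uparrow T_k^*$.

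\paragraph{Step 3: Upper bound for $\tau_k$.}
Let $|I|=T=T_k^*$ and $r=\sqrt{\nu T}$. We claim that
\begin{equation}\label{gap}
e_k(I)\gtrsim(1+\Gamma_*^2)^{-1}.
\end{equation}
Let $r_0$ and $C_1$ be the constants of Lemma~\ref{lem:cells} for $Y$. If $C_1r>r_0$, then \eqref{gap} follows from $e_k(I)\ge r^2$. Otherwise we cover $Y$ by cells of side $\ell=C_1r$. Each cell $Q$ contains a ball of radius $r$, so \eqref{criterion} gives $r^2k^2\max_Q(1+V_I)\ge1$.

In the chart of $Q$, define $V^0$ by \eqref{V} with $\psi(t)$ replaced by the Taylor polynomial of degree $m$ of $\psi(t)-\psi(s)$. The gradient of the Taylor remainder is $O(\Gamma_*)$. Hence, on $Q$,
\[
V_I\le C(V^0+\Gamma_*^2),\qquad V^0\le C(V_I+\Gamma_*^2).
\]
In the trigonometric case we simply take $V^0=V_I$. By \eqref{bern} we have $|\nabla V^0|\le C\ell^{-1}\max_QV^0$. So $V^0\ge\frac12\max_QV^0$ on a cube $Q_0\subset Q$ of side comparable to $\ell$. For $y\in Q_0$ we conclude that
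\[
1\le r^2k^2\max_Q(1+V_I)\le C(1+\Gamma_*^2)\,r^2k^2(1+V_I(y)).
\]
The rescaled form of \eqref{poinc} now gives, for all $g\in H^1(Y)$,
\[
\int_Q|g|^2\lesssim r^2\int_Q|\nabla g|^2+\int_{Q_0}|g|^2\lesssim(1+\Gamma_*^2)\,\nu T\int_Q\bigl(|\nabla g|^2+k^2(1+V_I)|g|^2\bigr).
\]
Summing over the cells proves \eqref{gap}.

By \eqref{norm} and \eqref{gap}, $\|S_k(I)\|^2\le1-C^{-1}(1+\Gamma_*^2)^{-2}$ on every interval of length $T_k^*$. Iterating proves the upper bound in \eqref{time}. The statement about $\tau$ follows because $\tau\ge\tau_1$, $T_k^*\le T_1^*$, and $\Gamma_m(I)$ is monotone in $I$. \qed

\subsection{Proof of Corollary \ref{cor:sine}}

We have $\partial_y\psi(y,t)=\re(e^{-iy}Z(t))$. So $V_I(y)$ is the variance of $Z$ in the direction $e^{iy}$, that is,
\[
V_I(y)=\sigma_-^2+(\sigma_+^2-\sigma_-^2)\sin^2(y-y_0)
\]
for some $y_0$. Let $q:=|k|(\sigma_+^2-\sigma_-^2)^{1/2}$. By Lemma~\ref{lem:mathieu}, $e_k(I)\sim\nu T(k^2+k^2\sigma_-^2+q)$. Since
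\[
q\le|k|\sigma_+\le q+|k|\sigma_-\le q+1+k^2\sigma_-^2,
\]
we may replace $q$ by $|k|\sigma_+$. Now \eqref{sine} is the case $N=1$ of \eqref{norm}. \qed

\medskip
We also derive \eqref{translating}. Here $Z$ traverses a circle of radius $\alpha/c$ through the angle $cT$. Its principal variances are $(\alpha/c)^2$ times the variances of $\sin$ and $\cos$ on $[-cT/2,cT/2]$. Thus
\[
\sigma_+\sim\frac\alpha c\min\{cT,1\},\qquad\sigma_-\sim\frac\alpha c\min\{cT,1\}^2 .
\]
By \eqref{sine}, $1-\|S_k(I)\|^2\sim\min\{1,\Phi(T)\}$, where
\[
\Phi(T)=\nu k^2T+\nu\alpha|k|\min\{T^2,T/c\}+\nu\alpha^2k^2\min\{c^2T^5,T/c^2\}.
\]
Let $\Phi(T_0)=1$. Iteration gives $\tau_k\lesssim T_0$. Since $\Phi(\delta T_0)\le\delta$ for $\delta\le1$, we also have $\tau_k\gtrsim T_0$. Solving for $T_0$ gives \eqref{translating}.

\section{Flows that do not depend on the diffusivity}\label{sec:class}

\subsection{Proof of Theorem \ref{thm:class}}

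Clearly (b) implies (a). Steps 1 and 2 show that (a) implies (c), and Steps 3--5 show that (c) implies (b).

\paragraph{Step 1: Summability over scales.}
Let $v\in L^\infty_tC^2_y$. The numbers
\[
\eta_j:=\inf_{|I|=2^j}\frac{e_1(I)}{\nu\,8^j},\qquad j\ge0,
\]
are positive and independent of $\nu$. We claim that
\begin{equation}\label{summable}
\sum_{j\ge0}\eta_j<\infty .
\end{equation}
Regard $w:=\partial_yv$ as a bounded function of time with values in the Hilbert space $H^1(\T)$. For $j\ge0$, let $w_j$ be obtained by averaging $w$ over each dyadic time interval of length $2^j$, and put $w_{-1}:=w$. Fix a large integer $n$ and write
\[
[\![f]\!]^2:=\fint_0^{2^n}\|f(t)\|_{H^1}^2\,dt,\qquad d_l:=[\![w_{l-1}-w_l]\!]\quad(0\le l\le n).
\]
The differences $w_{l-1}-w_l$ are orthogonal, so $\sum_ld_l^2\le[\![w]\!]^2\le C$, with $C$ independent of $n$. Each $w_{l-1}-w_l$ has zero mean on the dyadic intervals of length $2^l$, so its primitive in time has norm at most $2^ld_l$. Hence $R_j(t):=\int_0^t(w-w_j)\,dt'$ satisfies, for $j\le n$,
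\[
[\![R_j]\!]\le2^j\varepsilon_j,\qquad\text{where}\quad\varepsilon_j:=\sum_{l=0}^j2^{l-j}d_l\quad\text{and}\quad\sum_{j=0}^n\varepsilon_j^2\le4\sum_{l=0}^nd_l^2\le C .
\]

Let $T=2^j$, and choose a dyadic interval $I=[s,s+T]$ with $\fint_I\|R_j\|^2_{H^1}\le T^2\varepsilon_j^2$. On $I$ the function $w_j$ does not depend on time, and
\[
\partial_y\psi(y,t)=\partial_y\psi(y,s)+(t-s)\,w_j(y)+R_j(y,t).
\]
Being the derivative of a periodic function, $w_j$ vanishes at some point $y_0$. Its Lipschitz constant is bounded independently of $j$. Since $H^1(\T)\subset L^\infty(\T)$, we get
\[
V_I(y)\le CT^2\bigl(|y-y_0|^2+\varepsilon_j^2\bigr).
\]
Testing \eqref{schr} with a bump of width $T^{-1/2}$ centred at $y_0$ gives $e_1(I)\le C\nu T(T+T^2\varepsilon_j^2)$. Therefore $\eta_j\le C(2^{-j}+\varepsilon_j^2)$, and $\sum_{j\le n}\eta_j\le C$. As $n$ is arbitrary, \eqref{summable} follows.

\paragraph{Step 2: The integral condition.}
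Assume (a). There is $C_2\ge1$ such that $\|S_1(I)\|\le1/2$ whenever $|I|\ge C_2/\lambda(\nu)$. Given $\nu$, let $j=j(\nu)\ge0$ be the least integer with $2^j\ge C_2/\lambda(\nu)$. Then $\lambda(\nu)\le2C_22^{-j}$. By the upper bound in \eqref{norm}, $e_1(I)\ge3/8$ on all intervals of length $2^j$. This means that $\nu\ge3/(8^{j+1}\eta_j)$. Splitting the integral according to the value of $j(\nu)$, we obtain
\[
\int_0^1\frac{\lambda(\nu)^3}{\nu^2}\,d\nu\le\sum_{j\ge0}\frac{(2C_2)^3}{8^j}\cdot\frac{8^{j+1}\eta_j}{3}<\infty .
\]

\paragraph{Step 3: Construction of the flow.}
Assume (c), and let $L:=16$. For $j\ge0$ define
\[
\mathcal A_j:=\{\nu\in(0,\tfrac12]:\ L^{-j-1}<\lambda(\nu)\le L^{-j}\}.
\]
If $\mathcal A_j$ is empty, put $b_j:=0$. Otherwise put $\nu_j:=\inf\mathcal A_j$ and $b_j:=(L^{3j}\nu_j)^{-1/2}$. Here $\nu_j>0$, because (c) forces $\lambda(\nu)\to0$ as $\nu\to0$. For the same reason, infinitely many $b_j$ are nonzero. By monotonicity, $\nu>\nu_j$ implies $L^{-j}<L\lambda(\nu)$. Summing over the nonempty $\mathcal A_j$, we find
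\[
\sum_jb_j^2\le2\sum_jL^{-3j}\int_{\nu_j}^1\frac{d\nu}{\nu^2}\le C\int_0^1\frac{\lambda(\nu)^3}{\nu^2}\,d\nu<\infty .
\]
Let $\varepsilon\in(0,1)$ be an absolute constant, to be fixed in Step~4. Set $\beta_j:=\theta\sum_{l\ge j}2^{j-l}b_l>0$. For $\theta>0$ small enough,
\begin{equation}\label{beta}
\sum_j\beta_j^2\le\varepsilon^2,\qquad\beta_j\ge\theta b_j,\qquad\beta_{j+1}\le2\beta_j .
\end{equation}
We take $v=\sin(y-\gamma(t))$, with
\[
\gamma(t):=\sum_{j\ge0}\beta_j\sin(L^{-j}t).
\]
The series converges locally uniformly in the complex plane, and all its derivatives of positive order are bounded on $\R$.

\paragraph{Step 4: The curve $Z$ bends at every scale.}
We claim that, for every $j\ge0$, every interval $I$ of length $4\pi L^j$ and every $y\in\T$,
\begin{equation}\label{bend}
V_I(y)\gtrsim\beta_j^2L^{2j}.
\end{equation}
The interval $I$ contains $[t_0,t_0+2\pi L^j]$ for some $t_0\in2\pi L^j\Z$. For $0\le r\le2\pi$, write
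\[
\tilde\gamma(r):=\gamma(t_0+L^jr)-\gamma(t_0)=\sum_{l\le j}\beta_l\sin(L^{j-l}r)+\rho(r).
\]
Here $\rho(0)=0$, and $|\rho'|\le\sum_{l>j}\beta_lL^{j-l}\le\beta_j/7$ by \eqref{beta}. The sines are orthogonal, so $\|\tilde\gamma\|_{L^2(0,2\pi)}\le C\varepsilon$. The terms with $l<j$ have period $\pi$. Therefore, for $r\in[\pi/6,5\pi/6]$,
\[
\Omega(r):=\tilde\gamma(r)-\tilde\gamma(r+\pi)=2\beta_j\sin r+\rho(r)-\rho(r+\pi)\in[\beta_j/2,\,3\beta_j].
\]
Fix a smooth $\zeta\ge0$ with integral one and support in $[\pi/6,5\pi/6]$, and define
\[
z_1:=\int\zeta(r)e^{i\tilde\gamma(r)}dr,\qquad z_2:=\int\zeta(r)e^{i\tilde\gamma(r+\pi)}dr,\qquad\Omega_0:=\int\zeta\,\Omega\,dr\ge\frac{\beta_j}2 .
\]
We have $z_1-z_2=\int\zeta e^{i\tilde\gamma}(1-e^{-i\Omega})\,dr$. The bounds on $\tilde\gamma$ and $\Omega$, together with $\beta_j\le\varepsilon$, give
\[
|z_1-1|\le C\varepsilon,\qquad\Bigl|\frac{z_1-z_2}{\Omega_0}-i\Bigr|\le C\varepsilon .
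\]
Fix $\varepsilon$ so that $C\varepsilon\le1/4$. If $|\omega|=1$, then one of $|\re\omega|$ and $|\re(i\omega)|$ is at least $1/2$. So either $|\re(\omega z_1)|\ge1/4$ or $|\re(\omega(z_1-z_2))|\ge\Omega_0/4$. In both cases
\begin{equation}\label{two}
|\re(\omega z_1)|+|\re(\omega z_2)|\ge\beta_j/8 .
\end{equation}
Now choose $\omega=e^{i(\gamma(t_0)-y)}$. Then
\[
\re\bigl(\omega e^{i\tilde\gamma(r)}\bigr)=L^{-j}\frac d{dr}\Bigl[\partial_y\psi(y,t_0+L^jr)-\fint_I\partial_y\psi(y,t)\,dt\Bigr].
\]
Integrating by parts onto $\zeta$ and using the Cauchy--Schwarz inequality, we bound the left-hand side of \eqref{two} by $CL^{-j}V_I(y)^{1/2}$. This proves \eqref{bend}.

\paragraph{Step 5: Decay.}
Let $\nu\le1/2$. Then $\nu\in\mathcal A_j$ for some $j$. For $|I|=4\pi L^j$ and $k\neq0$, \eqref{bend} and \eqref{beta} give
\[
e_k(I)\ge\nu|I|\min_yV_I(y)\gtrsim\theta^2\nu L^{3j}b_j^2\ge\theta^2 .
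\]
By \eqref{norm} with $N=1$, we have $\|S_k(I)\|\le1-\delta_0$, where $\delta_0>0$ is independent of $\nu$, $k$ and $I$. Since $|I|\le4\pi/\lambda(\nu)$, iteration gives the estimate required in (b). For $\nu>1/2$ that estimate follows from $\|S_k(I)\|\le e^{-\nu|I|}$. \qed

\section{Mixing shear flows}\label{sec:mix}

\subsection{Proof of Theorem \ref{thm:mix}}

Apply \eqref{mixing} to the datum $e^{ix}$, and pair the solution with $e^{ix}$. This gives
\begin{equation}\label{corr}
\Bigl|\int_\T e^{i(\psi(y,t)-\psi(y,t'))}\,dy\Bigr|\le C|t-t'|^{-p}\qquad\text{for all }t\ne t' .
\end{equation}
Let $T<T_1^*$ and $r=\sqrt{\nu T}<1$. Since \eqref{criterion} fails, there are $y_0$ and an interval $I$ of length $T$ with $V_I(y)\le r^{-2}$ for $|y-y_0|\le r$. With $\bar\psi=\fint_I\psi\,dt$, put
\[
\Omega(y,t):=\bigl(\psi(y,t)-\bar\psi(y)\bigr)-\bigl(\psi(y_0,t)-\bar\psi(y_0)\bigr).
\]
For $|y-y_0|\le r$, Minkowski's inequality gives $\bigl(\fint_I\Omega^2\,dt\bigr)^{1/2}\le\bigl|\int_{y_0}^yV_I^{1/2}\bigr|\le1$. Since $\cos\Omega\ge1-\Omega^2/2$, it follows that
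\[
\Bigl|\fint_Ie^{i(\psi(y,t)-\psi(y_0,t))}\,dt\Bigr|=\Bigl|\fint_Ie^{i\Omega(y,t)}\,dt\Bigr|\ge\frac12\qquad\text{for }|y-y_0|\le r .
\]
We integrate the square of the left-hand side over all of $\T$ and expand it. By \eqref{corr},
\[
\frac r2\le\fint_I\fint_I\Bigl|\int_\T e^{i(\psi(y,t)-\psi(y,t'))}\,dy\Bigr|\,dt\,dt'\le CT^{-p},
\]
where we used $p<1$. Hence $\nu T^{1+2p}\le C$. Letting $T\uparrow T_1^*$ and using $mp\ge1$, we obtain
\[
T_1^*\le C\nu^{-1/(1+2p)}\le C\nu^{-m/(m+2)} .
\]
In particular $\Gamma_*\le C$, and Theorem~\ref{thm:rate} gives $\tau(\nu)\le CT_1^*\le C\nu^{-1/(1+2p)}$. \qed

\appendix
\section{Appendix}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:cells}
Let $M$ be a smooth compact Riemannian manifold, possibly with boundary. There are $r_0\in(0,1]$, $C_1\ge1$ and finitely many smooth volume-preserving charts with the following property. For each $\ell\le r_0$, $M$ is covered by cells $Q_j$, each of which is a cube of side $\ell$ in a fixed compact part of one of the charts. Each point lies in at most $C_1$ cells, and each cell contains a ball of radius $\ell/C_1$. There is a Lipschitz partition of unity $\chi_j$, with $\chi_j=0$ outside $Q_j$ and $|\nabla\chi_j|\le C_1/\ell$.
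\end{lemma}

\begin{proof}
Near each point take a chart with values in $\R^d$ or in $\{z_d\ge0\}$. Replace $z_d$ by the integral of the volume density in the last variable from $0$ to $z_d$. The new chart preserves volume, and the boundary remains $\{z_d=0\}$. Choose a finite cover by such charts and a smooth partition of unity $\rho_\alpha$ subordinate to it.

In each chart, multiply $\rho_\alpha$ by the piecewise multilinear hat functions of the grid $(\ell/2)\Z^d$. The nonzero products are the $\chi_j$. Each one is supported in a cube of side $\ell$ with vertices on the grid. In a boundary chart this cube can be chosen inside the half-space. For small $\ell$ these cubes lie in a fixed compact part of the chart, where the metric is comparable to the Euclidean one. The stated properties follow.
\end{proof}

\begin{lemma}\label{lem:trig}
The gradients of real trigonometric polynomials in $y$ of degree at most $N$ form a Bernstein space on every square of side at most $1$, with $\Lambda=\Lambda(N)$.
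\end{lemma}

\begin{proof}
When an interval of length $\ell\le1$ is rescaled to $[0,1]$, a trigonometric polynomial of degree at most $N$ becomes a solution of $\partial\prod_{j=1}^N(\partial^2+j^2\ell^2)\,q=0$. Solutions depend continuously, in $C^1([0,1])$, on $\ell\in[0,1]$ and on their Cauchy data at $0$. Nonzero data give nonzero solutions. Hence $\|q\|_{C^1}/\|q\|_{L^2}$ is bounded on the compact set where $\ell\in[0,1]$ and the data have norm one.
\end{proof}

\begin{lemma}\label{lem:mathieu}
For $q\ge0$, the lowest eigenvalue $e(q)$ of $-\partial_y^2+q^2\sin^2y$ on $\T$ satisfies $1+e(q)\sim1+q$.
\end{lemma}

\begin{proof}
This is standard, and it is clear for $q\le1$. For $q\ge1$, a bump of width $q^{-1/2}$ at $y=0$ shows that $e(q)\lesssim q$. Conversely, an integration by parts gives
\[
\|g\|_2^2-2\|g\sin y\|_2^2=\int_\T|g|^2\cos2y\,dy\le2\|g\sin y\|_2\|g'\|_2 .
\]
Multiplying by $q$ yields $q\|g\|_2^2\le\|g'\|_2^2+3q^2\|g\sin y\|_2^2$.
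\end{proof}

\subsection{Necessity of the hypotheses}\label{app:examples}

\paragraph{The time range in \eqref{range} is optimal.}
Fix $m\ge1$ and $R\ge1$. For a large integer $N$, take on $\T^2$
\[
v=N^{-m-1}\sin Ny,\qquad\nu=N^{-m-2},\qquad T=RN^m=R\,\nu^{-m/(m+2)},\qquad\Theta_0=e^{ix}.
\]
These profiles are bounded in $C^{m+1}$. Write $\Theta=e^{ix}\theta(y,t)$. The function $\theta$ has period $2\pi/N$, so $\|\partial_y^2\theta\|_2\ge N\|\partial_y\theta\|_2$. Since $\|v'\|_\infty=\nu N^2$,
\[
\frac12\frac d{dt}\|\partial_y\theta\|_2^2\le\nu N^2\|\partial_y\theta\|_2\bigl(\|\theta\|_2-\|\partial_y\theta\|_2\bigr).
\]
Hence $\|\partial_y\Theta\|_2\le\|\Theta_0\|_2$ at all times, and $D_I(\Theta_0)\le4\nu T\|\Theta_0\|_2^2$.

On the other hand, $V_I=\frac{R^2}{12}\cos^2Ny$ is bounded and converges weakly to $R^2/24$ as $N\to\infty$. By the compactness of $H^1\subset L^2$, we get $e_1(I)/(\nu T)\to1+R^2/24$. Also $\nu T=R/N^2\to0$, and $K_I(\Theta_0)\ge\frac{e_1}{1+e_1}\|\Theta_0\|_2^2$. Therefore
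\[
\liminf_{N\to\infty}\frac{K_I(\Theta_0)}{D_I(\Theta_0)}\ge\frac{R^2}{96}.
\]
Since $R$ is arbitrary, the equivalence cannot hold uniformly on bounded subsets of $C^{m+1}$ once $T\gg\nu^{-m/(m+2)}$.

\paragraph{The structure \eqref{integrable} cannot be dropped.}
One weak cross-stream pulse is enough to destroy the equivalence. On $\T^2$, let $t_1=\nu^{-1/2}$, $\varepsilon=\nu^{1/4}$ and $I=[0,2t_1+1]$. Take $\bm u=(0,\varepsilon\sin x)$ for $t_1\le t\le t_1+1$, and $\bm u=(\sin y,0)$ at all other times. These fields are bounded in every $C^m$. Let $\Theta_0=e^{iy}$. The quantity $e^{\nu t}\inner{\Theta}{e^{iy}}$ is constant outside the pulse and changes by $O(\varepsilon)$ during it. Hence $D_I(\Theta_0)\to0$ as $\nu\to0$.

Suppose that also $K_I(\Theta_0)\to0$ along some sequence. Let $G$ be the minimiser in \eqref{K}, and put $g:=G(t_1)$. The shear leaves $e^{iy}$ invariant, so $g\to e^{iy}$ in $L^2$. Moreover
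\[
\nu\int_0^{t_1}\|\partial_yG\|_2^2\,dt=\nu\int_0^{t_1}\|\partial_yg+t\cos y\,\partial_xg\|_2^2\,dt\ge\frac{\nu t_1^3}{12}\|\cos y\,\partial_xg\|_2^2 .
\]
Since $\nu t_1^3=\varepsilon^{-2}$, this gives $\|\cos y\,\partial_xg\|_2=o(\varepsilon)$. The same argument after the pulse applies to $G(t_1+1)=g(x,y-\varepsilon\sin x)$. It shows that $\partial_xg-\varepsilon\cos x\,\partial_yg=o(\varepsilon)$ in $L^2(\{|y|<1\})$. Thus $\cos x\,\partial_yg\to0$ in $L^2(\{|y|<1\})$, which contradicts $g\to e^{iy}$. So $K_I(\Theta_0)$ stays bounded away from zero.

\end{document}
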